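\documentclass[a4paper, USenglish, cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Quasi-Polynomial Mixing of Sliding Cubes}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Computational geometry}
\keywords{Sliding cubes, Modular robots, Mixing time, Lattice animals}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Emove}{\mathcal{E}_{\mathrm{move}}}
\newcommand{\Erel}{\mathcal{E}_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\begin{document}
\maketitle

\begin{abstract}
In the sliding cube model, a modular robot is a face-connected set of $n$ unit cubes that changes shape by moving one cube at a time.
The known universal reconfiguration algorithms follow a central plan.
We study the process without any plan, in which a random cube attempts a random move.
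We show that in every fixed dimension $d\ge 2$, and from every initial configuration, this process reaches an almost uniformly random shape in $n^{O(\log n)}$ steps.
To our knowledge no subexponential bound was known, even for squares.
The same bound holds when contacts between cubes are penalized or weakly rewarded, and for an arbitrary reward we prove the bound $\exp(O(n^{1-1/d}\log n))$.
Our main geometric tool is an algorithm that relocates any non-cut cube to any other position, even in a different cavity, while only a constant number of cubes is out of place at any time.
\end{abstract}

\section{Introduction}

A modular robot is built from many identical units that can change their neighbors, so that a single robot can assume a wide range of shapes.
The first question about such a system is whether every shape can be reached from every other.
A finer question is how much coordination this takes. Does the robot need a carefully computed plan, or can its units explore the space of shapes on their own?

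We consider this question in the \emph{sliding cube model}.
Here a robot is a face-connected set of $n$ unit cubes in the $d$-dimensional grid.
A cube may \emph{slide} along two other cubes or make a \emph{convex transition} around one, provided that the cells on its way are empty and the other cubes remain connected.
The \emph{reconfiguration graph} has the shapes as its vertices and the moves as its edges.

Shortest paths in this graph have been studied extensively.
Dumitrescu and Pach~\cite{DP} proved that $O(n^2)$ moves suffice in the plane, and Abel et al.~\cite{Abel} obtained the same bound for cubes.
Input-sensitive algorithms were given by Akitaya et al.~\cite{Squares} for squares, and by Kostitsyna et al.~\cite{Source} and Akitaya, Korman, and Stock~\cite{AKS} for cubes.
More recent work lets many cubes move in parallel~\cite{Parallel}.
All of these algorithms are centrally controlled.
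Kostitsyna et al.\ end their paper by observing that one would rather have all modules run a single program, largely independently of each other.

The simplest such program is to move at random.
Random moves underlie annealing and learning methods for modular robots~\cite{Pamecha,Pickem}, stochastic algorithms for programmable matter~\cite{Cannon}, and simulations of polycubes in statistical physics~\cite{JvRM,Peters}.
The efficiency of a random process is measured by its \emph{mixing time}, and a small diameter does not bound it well: the reconfiguration graph has exponentially many vertices and could have very narrow bottlenecks.
This is a real concern for sliding cubes.
Miltzow et al.~\cite{Miltzow} constructed configurations in which no cube on the outside can move.
The recursive method of~\cite{Abel} for freeing such a cube may pass through many nested cavities, and it leaves a change in each of them.
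We are not aware of any bound on the mixing time better than the bound $2^{O(n)}$ that follows from connectivity alone.

\subparagraph*{Results.}
In the \emph{sliding walk}, a random cube attempts a random move in each step.
A parameter $\beta>0$ biases the walk so that, in equilibrium, a shape with $k$ contacts between its cubes has probability proportional to $\beta^k$.
For $\beta=1$ every legal move is accepted and the equilibrium is uniform.
Precise definitions are in \cref{sec:prelim}.

\begin{theorem}\label{thm:mix}
For every $d\ge2$ there is a constant $\beta_0>1$ such that, for every fixed $\beta>0$ and all $0<\varepsilon\le 1/2$, the sliding walk on $n$ cubes satisfies
\[
\tmix(\varepsilon)\le
\begin{cases}
n^{O(\log n)}\,\ln(1/\varepsilon) & \text{if } \beta\le\beta_0,\\[2pt]
\exp\bigl(O(n^{1-1/d}\log n)\bigr)\,\ln(1/\varepsilon) & \text{if } \beta>\beta_0 .
\end{cases}
\]
\end{theorem}

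The bounds hold from every initial configuration, and they do not depend on any conjecture about the number or the geometry of polycubes.
In particular, the reconfiguration graph has edge expansion $n^{-O(\log n)}$ (\cref{cor:expansion}).

The proof rests on a new reconfiguration algorithm.
It shows that locked surfaces and nested cavities never force more than a constant number of cubes to be out of place at once.

\begin{theorem}\label{thm:relocate}
For every $d\ge 2$ there is a constant $\Delta$ with the following property.
Let $Y$ be a configuration, and let $c$ and $c'$ be empty cells adjacent to $Y$.
Then $Y\cup\{c\}$ can be reconfigured into $Y\cup\{c'\}$ such that every intermediate configuration contains all but at most $\Delta$ cubes of $Y$.
\end{theorem}

It follows that, for every $\beta$, sliding is at most polynomially slower than a process in which cubes may jump to arbitrary positions (\cref{lem:compare}).
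We do not obtain a polynomial bound on the mixing time itself.

\subparagraph*{Additional related work.}
Cannon et al.~\cite{Cannon} study a Markov chain with the same bias for particles on the triangular lattice, and leave its mixing time open.
Their moves obey a local rule that forbids the creation of holes, so \cref{thm:mix} does not apply to their chain.

We use several earlier ideas.
\Cref{lem:walk} is known~\cite{Abel}; we include a short proof based on a parity argument of Tim\'ar~\cite{Timar}.
\Cref{lem:cavity} adapts the recursion of Abel et al.~\cite{Abel}, and is close to the teleportation lemma of Akitaya et al.~\cite{Parallel}, which rearranges a connected piece of a configuration in the parallel model.
The new step in \cref{thm:relocate} is to cross arbitrarily many walls while restoring each of them.
The mixing analysis uses canonical paths~\cite{JS} and comparison of Dirichlet forms~\cite{DSC}.
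Orderings with a small boundary were used in a similar way for spin systems by Berger et al.~\cite{BKMP}.
Finally, \cref{lem:lower} is a weighted version of bounds by Janse van Rensburg~\cite{JvR} for lattice trees and by Bui~\cite{Bui} for polyominoes, who also cut a shape into logarithmically many pieces.

\section{Preliminaries}\label{sec:prelim}

Fix $d\ge2$ and $\beta>0$. Hidden constants depend only on $d$ and $\beta$, and we assume $n\ge 2$.
A \emph{cell} is a point of $\Z^d$, and $e_1,\dots,e_d$ are the standard unit vectors.
We use the $L_1$-norm $|\cdot|$, and we write $B(o,r)$ for the set of cells at distance at most $r$ from $o$.
Two cells are \emph{adjacent} if they are at distance one.

A \emph{configuration} $C$ is a finite, nonempty, connected set of cells.
Its elements are \emph{cubes} and all other cells are \emph{empty}. Cubes are indistinguishable.
We write $C+p$ and $C-p$ for adding and removing a cell $p$.
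A \emph{cavity} of $C$ is a component of $\Z^d\setminus C$. Exactly one cavity is infinite.
A \emph{contact} is a pair of adjacent cubes, and $\con(S)$ is the number of contacts in a finite set $S$.

A \emph{move} replaces a cube $c$ by an empty cell $c'$ on a common unit square, that is, a $4$-cycle of the grid.
In a \emph{slide}, $c$ and $c'$ are adjacent and the other two cells of the square are cubes.
In a \emph{convex transition}, $c$ and $c'$ are opposite and exactly one of the other two cells is a cube.
In both cases $C-c$ must be connected.
The reverse of a move is a move.
A sequence of moves \emph{misses at most $j$ cubes of} a set $X$ if each of its configurations contains all but at most $j$ cells of $X$.

A \emph{shape} is a configuration up to translation, and $\Omega_n$ is the set of shapes with $n$ cubes.
A closed walk around a spanning tree determines a shape, so $|\Omega_n|\le(2d)^{2n}$.

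One step of the \emph{sliding walk} does nothing with probability $1/2$.
Otherwise, it picks a uniformly random cube $c$ of the current configuration $C$, and a uniformly random vector $v$ among the $2d^2$ vectors $\pm e_i$ and $\pm e_i\pm e_j$ with $i\ne j$.
If replacing $c$ by $c+v$ is a move, with result $C'$, then the walk performs it with probability $\min(1,\beta^{\con(C')-\con(C)})$.
The choice $(c,v)$ is undone by the equally likely choice $(c+v,-v)$.
Hence the walk is a Markov chain on $\Omega_n$ that is reversible with respect to the distribution $\pi(C)\propto\beta^{\con(C)}$.
Its \emph{mixing time} $\tmix(\varepsilon)$ is the least number of steps after which, from every initial shape, the total variation distance to $\pi$ is at most $\varepsilon$.

We use the following standard bound~\cite[Chapters 12 and 13]{LP}.
Let $P$ be a reversible chain with stationary distribution $\pi$ that stays in place with probability at least $1/2$.
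If $\Var_\pi(g)\le\frac{\tau}{2}\sum_{x,y}\pi(x)P(x,y)(g(x)-g(y))^2$ for every real function $g$, then
\begin{equation}\label{eq:gap}
\tmix(\varepsilon)\le\bigl\lceil \tau\ln\bigl(1/(\varepsilon\min\nolimits_x\pi(x))\bigr)\bigr\rceil .
\end{equation}

\section{Algorithm}\label{sec:algo}

In this section we prove \cref{thm:relocate}.
We borrow a constant number of cubes and use them to fill the empty cells closest to some center, which creates a solid ball.
Cubes can be passed through a solid ball, so its center can travel through the whole configuration, across any walls, and leave everything behind it unchanged.
The ball picks up the cube at $c$ and delivers it to $c'$, after which the borrowed cubes return.

\subparagraph*{Moving inside a cavity.}
We start with a single cube.

\begin{lemma}\label{lem:walk}
Let $Y$ be a configuration, and let $p$ and $q$ be cells that are adjacent to $Y$ and lie in the same cavity of $Y$.
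Then $Y+p$ can be reconfigured into $Y+q$ by moving only the additional cube.
\end{lemma}
\begin{proof}
Let $V$ be the cavity. Call a grid edge between $V$ and $Y$ \emph{reached} if the additional cube can move from $p$ to the endpoint of the edge in $V$.
We claim that every unit square contains an even number of reached edges.
If the square has no cell or four cells in $V$, it has no reached edge.
If it has one cell or two opposite cells in $V$, then each of these cells has two edges to $Y$ in the square, and both or neither are reached.
In the remaining cases the square has two or three consecutive cells in $V$, and exactly two edges from $V$ to $Y$.
Their endpoints in $V$ differ by a slide or a convex transition, so again both or neither are reached.

The unit squares generate the cycle space of the grid, so every cycle contains an even number of reached edges.
The complement of $V$ is connected, since all other cavities are adjacent to $Y$.
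Thus, for $p\ne q$, some cycle has exactly two edges between $V$ and its complement, one at $p$ and one at $q$.
The first is reached, and therefore so is the second.
\end{proof}

For several cubes, all that matters is how many of them lie in each cavity.

\begin{lemma}\label{lem:cavity}
Let $X$ be a configuration, and let $C,C'\supseteq X$ be configurations that have the same number of cubes in each cavity of $X$.
Then $C$ can be reconfigured into $C'$ without missing any cube of $X$.
\end{lemma}
\begin{proof}
We use induction on $k=|C\setminus X|$, for all $X$ simultaneously. The case $k=0$ is trivial.
Note that moves that keep $X$ in place do not change the number of cubes in any cavity of $X$.
Let $V$ be a cavity of $X$ that contains a cube of $C$.

We first find a cell $z\in V$ adjacent to $X$ such that $V-z$ is connected or empty.
Suppose that there is none.
Then for every $z\in V$ adjacent to $X$, the set $V-z$ has a finite component $F$. Choose $z$ and $F$ such that $|F|$ is minimal.
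A finite nonempty set has at least two neighbors outside itself, so some $z'\in F$ is adjacent to $X$.
Since $V\setminus F$ is connected and $V-z'$ is not, some component of $V-z'$ is contained in $F-z'$. This contradicts minimality.

It now suffices to reconfigure each of $C$ and $C'$ into a configuration that contains $X+z$, while keeping $X$ in place.
Indeed, the cavities of $X+z$ are $V-z$ (if nonempty) and the other cavities of $X$, so the induction hypothesis applies to the two results.

Consider $C$, and assume that $z\notin C$. Let $V_0\subseteq V$ be the cavity of $C$ that contains $z$.
Since $V$ is connected and meets $C$, some cube $u\in C\cap V$ is adjacent to $V_0$.
Let $X'$ be the component of $C-u$ that contains $X$, and let $H=C\setminus(X'+u)$.
Then $X'+u$ is a configuration and $|H|<k$.
Every cavity of $X'+u$ is adjacent to at least two cubes of $X'+u$, and hence to $X'$. (The infinite cavity is adjacent to the lexicographically smallest and largest cubes.)

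We choose a set $H'$ as follows.
In every cavity of $X'+u$ that meets $H$, take a connected set that is adjacent to $X'$ and has as many cells as $H$ has in that cavity.
If the cavity contains $z$, let this set contain $z$.
By induction we can reconfigure $C$ into $(X'+u)\cup H'$ while keeping $X'+u$ in place.
If $z\in H'$, we are done.
Otherwise, the cavity of $X'+u$ that contains $z$ meets neither $H$ nor $H'$, so it equals $V_0$.
Then $u$ and $z$ lie in the same cavity of the configuration $X'\cup H'$, and both are adjacent to $X'$.
By \cref{lem:walk}, we can move $u$ to $z$.
\end{proof}

\subparagraph*{Moving through a solid ball.}
An empty cell can travel freely through a solid region.

\begin{lemma}\label{lem:hop}
Let $x$ and $y$ be adjacent cells, and let $D$ be a configuration that contains $B(x,2)\cup B(y,2)$.
Then $D-x$ and $D-y$ are configurations that differ by a slide.
\end{lemma}
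\begin{proof}
In each coordinate plane through $x$ and $y$, the ten cells surrounding the pair form a cycle in $D$.
These cycles have two cells in common, and together they contain all other neighbors of $x$ and $y$.
Hence $D\setminus\{x,y\}$ is connected, and a cube can slide between $x$ and $y$.
\end{proof}

Next we show that a solid ball can push out a cube in any direction, regardless of what is attached to its surface.
The special case~(b) is needed only to create the first ball.

\begin{lemma}\label{lem:push}
Let $C$ be a configuration, and let $p$ be an empty cell at distance $r$ from a cell $o$, where $B(o,r-1)\subseteq C$. Suppose that one of the following holds.
\begin{alphaenumerate}
\item We have $r\ge4$.
\item We have $r=3$, and some connected set $X\subseteq C$ avoids $B(o,1)$ and contains all neighbors of $p$ in $B(o,2)$. Moreover, if $p-o$ has three nonzero coordinates, then $C$ contains every cell $q$ with $|q-o|=3$ for which $q-o$ has at most two nonzero coordinates.
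\end{alphaenumerate}
Then $C$ can be reconfigured into $C+p-o$ while missing at most four cubes of $C$.
\end{lemma}
\begin{proof}
First let $r\le4$.
By symmetry, assume that $o=0$ and $p_1\ge p_2\ge\dots\ge p_d\ge0$.
Take a shortest path from $0$ to $p$ that starts with $0,e_1$ and, if $p_2>0$, continues with $e_1+e_2$.
Let $P$ be the set of its $r$ cells other than $p$.
We show that $C\setminus P$ is connected.
Let $G$ be the component of $C\setminus P$ that contains $-e_1$.
Through the cells $-e_1\pm e_j$, it contains all cells of norm one other than $e_1$.

We claim that $2e_1\in G$ if $p_2>0$.
If $2e_1-e_2\in C$, this follows from the path $2e_1$, $2e_1-e_2$, $e_1-e_2$, $-e_2$.
This covers $r=4$, and also $p=e_1+e_2+e_3$.
It remains to consider $p=2e_1+e_2$.
Here $X$ contains a simple path from $2e_1$ to $u=e_1+e_2$, and $P\cap X=\{u\}$.
The cube $t$ that precedes $u$ on this path is not $p$, $e_1$, or $e_2$.
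Hence $t=u+e_2$, or $t=u\pm e_j$ with $j\ge3$.
In both cases $t-e_1$ is a cube of norm two outside $P$ that is adjacent to $e_2$. This proves the claim.

Now let $q\in C\setminus P$ with $2\le|q|\le r$.
All neighbors of $q$ with smaller norm are cubes.
Suppose that they all lie in $P$.
Since $P$ has only one cell of each norm, $q$ has only one such neighbor, so $q$ and this neighbor lie on a coordinate axis.
If $p_2=0$ this gives $q\in P+p$, which is impossible. If $p_2>0$ it gives $q=2e_1\in G$.
By induction on the norm, all cubes of $C\setminus P$ with norm at most $r$ lie in $G$.
Every component of $C\setminus P$ contains a neighbor of $P$, so $C\setminus P=G$.

The set $C+p-o$ is connected, because the neighbors of $o$ are joined through cells of norm two.
Since $P+p$ lies in a single cavity of $C\setminus P$, \cref{lem:cavity} reconfigures $C$ into $C+p-o$ while keeping $C\setminus P$ in place.

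For $r>4$, let $o'$ be the cell at distance four from $p$ on a shortest path from $o$ to $p$.
Then $B(o',3)\subseteq C$, so we can reach $C+p-o'$.
By \cref{lem:hop}, we can then move the empty cell along the path from $o'$ to $o$.
\end{proof}

\subparagraph*{Moving a cluster.}
Let $K=|B(0,4)|+1$ and $k\ge K$.
Let $X$ be a configuration, and let $o$ be a cell at distance at most two from $X$.
A \emph{$k$-cluster of $X$ at $o$} is a set $X\cup U$, where $U$ consists of $k$ cells outside $X$ that are closest to $o$, with ties broken arbitrarily.
A cluster contains every cell that is closer to $o$ than some cell of $U$.
In particular it contains $B(o,4)$, which meets $X$, and it is connected.
If $X$ is dense near $o$, then $U$ may be scattered over many distant cavities.

\begin{lemma}\label{lem:transport}
Any $k$-cluster of $X$ can be reconfigured into any other $k$-cluster of $X$ while missing at most four cubes of $X$.
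\end{lemma}
\begin{proof}
The cells at distance at most two from $X$ form a connected set.
So it suffices to consider clusters $C$ and $C'$ whose centers $o$ and $o'$ are equal or adjacent.
Both clusters then contain $B(o,3)\cup B(o',3)$.
List $C\setminus C'$ as $p_1,\dots,p_s$ by nonincreasing distance from $o$, and list $C'\setminus C$ as $q_1,\dots,q_s$ by nondecreasing distance from $o'$.
All these distances are at least four. For $1\le i\le s$ let
\[
Y_i=(C\cap C')\cup\{p_{i+1},\dots,p_s\}\cup\{q_1,\dots,q_{i-1}\}.
\]
By the choice of the two orders, $Y_i$ contains every cell closer to $o$ than $p_i$, and every cell closer to $o'$ than $q_i$.

We claim that $Y_i$ is connected.
The cells $o$ and $o'$ are joined to $X$ through $B(o,3)$.
Each $p_j\in Y_i$ is joined to $o$ by a shortest path in $Y_i$, and each $q_j\in Y_i$ is joined to $o'$ in the same way.
Finally, let $u\in(C\cap C')\setminus X$, and assume by symmetry that $|u-o|\le|u-o'|$.
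If $o\neq o'$, then $|u-o'|=|u-o|+1$ by parity.
So all other cells on a shortest path from $u$ to $o$ are closer than $u$ to both centers, and they lie in $C\cap C'$. This proves the claim.

We now perform the reconfigurations
\[
Y_i+p_i\ \longrightarrow\ Y_i+p_i+q_i-o'\ \longrightarrow\ Y_i+p_i+q_i-o\ \longrightarrow\ Y_i+q_i .
\]
The first is \cref{lem:push}(a) for $q_i$ and $o'$.
The second is \cref{lem:hop}, or trivial if $o=o'$.
The third is the reverse of \cref{lem:push}(a), applied to $Y_i+q_i$ with $p_i$ and $o$.
Each misses at most four cubes of $Y_i\supseteq X$.
Doing this for $i=1,\dots,s$ turns $C$ into $C'$.
\end{proof}

\subparagraph*{Forming a cluster.}
To build a first cluster, we need enough spare cubes in one cavity and a small amount of room.

\begin{lemma}\label{lem:form}
Let $o$ be a cell at distance exactly two from a configuration $X$, and let $V$ be the cavity of $X$ that contains $o$.
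Let $C\supseteq X$ be a configuration with $k\ge K$ cubes outside $X$, all of which lie in $V$.
Then $C$ can be reconfigured into a $k$-cluster of $X$ at $o$ while missing at most four cubes of $X$.
\end{lemma}
\begin{proof}
Let $z_1,\dots,z_k$ be $k$ closest cells to $o$ outside $X$, ordered by distance.
At distance three, put first the cells $z$ for which $z-o$ has at most two nonzero coordinates.
Say that a configuration is of \emph{type $i$} if it consists of $X$ and $k$ further cubes, and in each cavity of $X$ other than $V$ it has as many cubes as $\{z_1,\dots,z_i\}$ has cells.
By \cref{lem:cavity}, we can move between configurations of the same type while keeping $X$ in place.
Since $C$ is of type $0$ and the cluster $X\cup\{z_1,\dots,z_k\}$ is of type $k$, it suffices to get from type $i$ to type $i+1$.

Let $p=z_{i+1}$ and $r=|p-o|$. If $p\in V$, the two types coincide. So assume that $p\notin V$.
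The ball $B(o,1)$ lies in $V$, and hence so does every cell of $B(o,2)\setminus X$. Therefore $r\ge3$.
The set $X\cup\{z_1,\dots,z_i\}$ contains $B(o,r-1)$, which meets $X$, so it is connected.
Extend it by $k-i$ cells of $V$, one at a time, keeping it connected. This is possible because $V$ is connected, is adjacent to $X$, and has at least $k$ cells.
The result is a configuration $D$ of type $i$ in which $p$ is empty, and we move to $D$.

If $r=3$, then all neighbors of $p$ in $B(o,2)$ lie in $X$, as otherwise $p$ would lie in $V$.
Together with our ordering, this gives condition~(b) of \cref{lem:push}.
So for every $r\ge 3$ we can reconfigure $D$ into $D+p-o$. Since $o\in V$, this configuration is of type $i+1$.
\end{proof}

\begin{proof}[Proof of \cref{thm:relocate}]
Let $\Delta=|B(0,2K)|+4$.
If $|Y|\le|B(0,2K)|$, apply \cref{lem:cavity} with a single cube of $Y$ as $X$; this set has only one cavity.

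Otherwise, take a breadth-first search tree of $Y$ and a cube $y$ of maximum depth.
Let $S$ consist of all cubes that can be reached from $y$ in at most $K$ steps within $Y$, together with all their descendants.
The set $S$ is connected, and its size $k$ is at least $K$.
Because $y$ is deepest, each of these descendants is at most $K$ further steps away. Thus $S\subseteq B(y,2K)$.
The set $X=Y\setminus S$ is therefore nonempty, and it is connected because it is closed under taking parents.
Let $V$ be the cavity of $X$ that contains $S$.
No neighbor of $y$ lies in $X$. So on a shortest grid path from $y$ to $X$ we find a cell $o\in V$ at distance exactly two from $X$.

We reconfigure $Y+c$ into a $(k+1)$-cluster of $X$.
If $c\in V$, this is \cref{lem:form}.
If $c\notin V$, then $c$ is not adjacent to $S$, so it is adjacent to $X$.
Then $X+c$ is a configuration that has $V$ as a cavity and has distance two from $o$.
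\Cref{lem:form} gives a $k$-cluster of $X+c$ at $o$, and \cref{lem:transport} turns it into a $k$-cluster of $X+c$ at $c$.
The latter is also a $(k+1)$-cluster of $X$ at $c$.

The same argument applies to $Y+c'$, and \cref{lem:transport} connects the two resulting clusters.
The whole sequence misses at most four cubes of $X$, and hence at most $k+4\le\Delta$ cubes of $Y$.
\end{proof}

\section{Mixing time}\label{sec:mixing}

A \emph{relocation} replaces a configuration $Y+c$ by a configuration $Y+c'$, where $Y$ is itself a configuration.
For a function $g\colon\Omega_n\to\mathbb{R}$, define
\[
\Emove(g)=\sum_{\{C,C'\}}\min\bigl(\pi(C),\pi(C')\bigr)\,\bigl(g(C)-g(C')\bigr)^2 ,
\]
where the sum is over the pairs of shapes that differ by a move.
Define $\Erel(g)$ in the same way for the pairs that differ by a relocation.
We first bound $\Erel$ by $\Emove$, and then the variance by $\Erel$.

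\subparagraph*{Simulating relocations.}
Every move is a relocation, so $\Emove\le\Erel$. \Cref{thm:relocate} gives a converse.

\begin{lemma}\label{lem:compare}
For every fixed $\beta>0$ and every $g$, we have $\Erel(g)\le n^{O(1)}\Emove(g)$.
\end{lemma}
\begin{proof}
For each pair of shapes that differ by a relocation, fix representatives $Y+c$ and $Y+c'$, and fix a sequence from \cref{thm:relocate} that does not repeat a configuration.
The reconfiguration graph is connected by \cref{lem:cavity}, so the finitely many cases $n\le\Delta+1$ only affect the constant. Assume that $n>\Delta+1$.

Each configuration $D$ in the sequence arises from $Y$ by removing at most $\Delta$ cubes and adding at most $\Delta+1$.
Moreover, $D$ and $Y$ lie within distance $n$ of a common cube.
This has three consequences.
First, given $Y$ there are $n^{O(1)}$ possibilities for $D$, so the sequence has length $n^{O(1)}$.
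Second, given $D$ there are $n^{O(1)}$ possibilities for $(Y,c,c')$, so each shape occurs $n^{O(1)}$ times in all sequences together.
Third, $\pi(D)$ is within a constant factor of $\pi(Y+c)$.
The lemma follows by writing $g(Y+c)-g(Y+c')$ as a telescoping sum along the sequence and applying the Cauchy--Schwarz inequality.
\end{proof}

\subparagraph*{Weights.}
To \emph{concatenate} two configurations $A$ and $A'$, we translate $A'$ such that its lexicographically smallest cube is $a+e_1$, where $a$ is the lexicographically largest cube of $A$~\cite{Klarner}.
All cubes of $A$ then precede all cubes of $A'$, and there is exactly one contact between the two.
Given $|A|$, the union determines both shapes.
Hence the sequence $\beta\sum_{C\in\Omega_m}\beta^{\con(C)}$ is supermultiplicative in $m$.
By Fekete's lemma, its $m$th root tends to its supremum $\lambda$.
Since $|\Omega_m|\le(4d^2)^m$ and $\con(C)\le dm$, we have $0<\lambda\le4d^2\max(1,\beta)^d$.

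Define the \emph{weight} of a finite set $S$ as $\omega(S)=\beta^{\con(S)}\lambda^{-|S|}$, and let $b_m=\beta\sum_{C\in\Omega_m}\omega(C)$. Then
\begin{equation}\label{eq:b}
b_mb_{m'}\le b_{m+m'},\qquad b_m\le1,\qquad \lim_{m\to\infty}b_m^{1/m}=1,\qquad \pi(C)=\beta\,\omega(C)/b_n .
\end{equation}
Choose $\beta_0>1$ such that $\beta_0^{2d}\le1+1/(4d^2\beta_0^d)$. Then $\beta^{2d}\le1+1/\lambda$ whenever $1\le\beta\le\beta_0$.
For $N\ge2$, put
\[
h(N)=\ln^2N\quad\text{if }\beta\le\beta_0,\qquad\qquad h(N)=N^{1-1/d}\ln N\quad\text{if }\beta>\beta_0 .
\]

\subparagraph*{Orderings and completions.}
We will take configurations apart in such a way that the removed part is easy to describe.

\begin{lemma}\label{lem:order}
There is a constant $\kappa$ such that every configuration $A$ with $N\ge2$ cubes has the following two orderings. Both start at any prescribed cube $a$, and all their prefixes are connected.
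\begin{alphaenumerate}
\item In the first, the complement in $A$ of every prefix has at most $\kappa\ln N$ components.
\item In the second, every prefix has at most $\kappa N^{1-1/d}$ contacts with its complement in $A$.
\end{alphaenumerate}
\end{lemma}
\begin{proof}
For (a), root a spanning tree at $a$ and list it in preorder, always visiting a child with a largest subtree last.
Consider a prefix that ends in a cube $v$.
The remaining cubes form complete subtrees whose parents lie on the path from $a$ to $v$.
If a proper ancestor $x$ of $v$ has an unlisted child, then the path continues from $x$ into a subtree of less than half the size of the subtree of $x$.
There are at most $\log_2N$ such ancestors, and so at most $2d(1+\log_2N)$ remaining subtrees.

For (b), we use the standard separator for subsets of the grid.
For each axis $i$, let $l_i$ be the least value such that at least $N/(4d)$ cubes $x$ have $x_i\le l_i$, and let $u_i$ be the greatest value such that at least $N/(4d)$ cubes have $x_i\ge u_i$.
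The box $\prod_i[l_i,u_i]$ contains at least $N/2$ cubes, so one of its sides contains at least $(N/2)^{1/d}$ integers.
Hence some hyperplane $x_i=t$ with $l_i\le t\le u_i$ contains at most $2N^{1-1/d}$ cubes.
Divide $A$ into \emph{blocks}: the single cubes on this hyperplane, and the components of the rest.
Each of these components has at most $(1-\frac1{4d})N$ cubes, and at most $4dN^{1-1/d}$ contacts join different blocks.

List the blocks, starting with the block of $a$, such that each further block is adjacent to an earlier one.
Order each block recursively, starting at $a$ or at a cube adjacent to an earlier block.
A contact between a prefix and its complement either joins different blocks or lies in the one block that the prefix splits.
Summing a geometric series over the levels of the recursion gives the bound.
\end{proof}

From now on we use ordering~(a) if $\beta\le\beta_0$, and ordering~(b) otherwise.
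Let $E\subsetneq A$ be configurations with $|A|=N$.
We call $A$ a \emph{completion} of $E$ if $E$ satisfies the corresponding bound of \cref{lem:order} for prefixes of $A$.

\begin{lemma}\label{lem:complete}
Let $E$ be a configuration with $m<N$ cubes. The total weight of its completions with $N$ cubes is at most
\[
e^{O(h(N))}\cdot\omega(E)\cdot\max\{b_t: N-m\le t\le(2d+1)(N-m)\}.
\]
\end{lemma}
\begin{proof}
Let $Q$ be the set of cells within distance $N$ of a fixed cube of $E$. It has $N^{O(1)}$ cells and contains all these completions.
Let $j\ge 1$ and $1\le t\le(2d+1)N$, and consider the sets $F\subseteq Q$ that have $t$ cells and at most $j$ components.
We claim that their total weight is at most $N^{O(j)}b_t$.
Indeed, there are $N^{O(j)}$ ways to choose the number of components, their sizes $t_1,t_2,\dots$, and the lexicographically smallest cell of each.
The weight of $F$ is the product of the weights of its components.
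So each choice contributes at most $\prod_i(b_{t_i}/\beta)$, and $\prod_i b_{t_i}\le b_t$ by~\eqref{eq:b}.

Let $A$ be a completion, let $R=A\setminus E$, and let $\ell$ be the number of contacts between $R$ and $E$.
Then $\omega(A)=\omega(E)\,\omega(R)\,\beta^{\ell}$.
If $\beta\le1$, then $\beta^\ell\le1$ and $R$ has $O(\ln N)$ components, so the claim gives the lemma.
If $\beta>\beta_0$, then $\ell=O(N^{1-1/d})$ and $R$ has at most $\ell$ components, so the claim again gives the lemma.

In the remaining case $1<\beta\le\beta_0$, the number $\ell$ can be linear in $N$.
We pay for these contacts by letting $R$ absorb cubes of $E$.
Let $T$ be the set of cubes of $E$ that are adjacent to $R$.
Then $\ell\le2d|T|$, and hence
\[
\omega(R)\,\beta^\ell\ \le\ \omega(R)\,(1+1/\lambda)^{|T|}\ =\ \sum_{J\subseteq T}\omega(R)\,\lambda^{-|J|}\ \le\ \sum_{J\subseteq T}\omega(R\cup J).
\]
Each set $F=R\cup J$ has $O(\ln N)$ components, and its size lies between $N-m$ and $(2d+1)(N-m)$.
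Since $E$ is fixed, $F$ determines both $R=F\setminus E$ and $J=F\cap E$.
So no set $F$ occurs twice when we sum over all completions, and the claim finishes the proof.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $b_n\ge e^{-O(h(n))}$.
\end{lemma}
\begin{proof}
Write $f(m)=-\ln b_m\ge0$, and let $1\le m<N$.
Every configuration with $N$ cubes is a completion of its prefix with $m$ cubes.
Summing \cref{lem:complete} over all $E\in\Omega_m$, we find a value $t$ with $N-m\le t\le(2d+1)(N-m)$ such that
\begin{equation}\label{eq:split}
f(m)+f(t)\le f(N)+O(h(N)).
\end{equation}
Let $\gamma=1/(4d+2)$. For $N\ge4n/\gamma$, take $m=N-\lfloor\gamma N\rfloor$.
Then $m$ and $t$ both lie between $\gamma N/2$ and $(1-\gamma/2)N$, and $m+t\ge N$.
So one of the two, which we call $N'$, satisfies
\[
f(N')/N'\le f(N)/N+O(h(N)/N).
\]
By~\eqref{eq:b}, we can start with some $N\ge4n/\gamma$ for which $f(N)/N\le1/n$.
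Replace $N$ by $N'$ repeatedly, until $N<4n/\gamma$.
The values decrease geometrically and remain at least $2n$, so the error terms add up to $O(h(n)/n)$.
The final value therefore satisfies $N=\Theta(n)$, $N>n$, and $f(N)=O(h(n))$.
Now~\eqref{eq:split} with $m=n$ gives $f(n)=O(h(n))$.
\end{proof}

\subparagraph*{Canonical paths.}
To get from one shape to another, we take the first apart while we build the second next to it.

\begin{lemma}\label{lem:variance}
For every $g$, we have $\Var_\pi(g)\le e^{O(h(n))}\,\Erel(g)$.
\end{lemma}
\begin{proof}
Let $A,A'\in\Omega_n$, placed as in their concatenation.
Order $A$ starting at its lexicographically largest cube, and order $A'$ starting at its smallest cube. These two cubes are adjacent.
Write $A[i]$ for the prefix with $i$ cubes, and let
\[
C_i=A[n-i]\cup A'[i]\qquad(0\le i\le n).
\]
Then $C_0=A$ and $C_n=A'$.
The sets $C_{i-1}$, $C_i$, and their intersection $A[n-i]\cup A'[i-1]$ are connected, so each step is a relocation.

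Now draw $A$ and $A'$ independently from $\pi$. We claim that for every $i$ and every shape $C$,
\[
\Pr[C_i=C]\le e^{O(h(n))}\,\pi(C).
\]
This is clear for $i=0$ and $i=n$.
For $0<i<n$, suppose that $C_i=C$.
Then $E=A[n-i]$ consists of the $n-i$ lexicographically first cubes of $C$, and $E'=A'[i]$ consists of the others.
So $C$ and $i$ determine $E$ and $E'$, and $\omega(C)=\beta\,\omega(E)\,\omega(E')$.
Since $A$ and $A'$ are completions of $E$ and $E'$, \cref{lem:complete} and~\eqref{eq:b} give
\[
\Pr[C_i=C]\ \le\ e^{O(h(n))}\,\frac{\beta^2\,\omega(E)\,\omega(E')}{b_n^2}\ =\ e^{O(h(n))}\,\frac{\pi(C)}{b_n}.
\]
The claim follows from \cref{lem:lower}.

Consequently, the $i$th step goes from $C$ to $C'$ with probability at most $e^{O(h(n))}\min(\pi(C),\pi(C'))$.
By the Cauchy--Schwarz inequality,
\[
\Var_\pi(g)=\tfrac12\,\mathbb{E}\bigl[(g(A)-g(A'))^2\bigr]
\le\frac n2\sum_{i=1}^n\mathbb{E}\bigl[(g(C_{i-1})-g(C_i))^2\bigr]
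\le e^{O(h(n))}\,\Erel(g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{thm:mix}]
\Cref{lem:compare,lem:variance} give $\Var_\pi(g)\le e^{O(h(n))}\Emove(g)$.
If two distinct shapes $C$ and $C'$ differ by a move, then the transition probability $P$ of the sliding walk satisfies
\[
\pi(C)P(C,C')\ge\frac{\min(\pi(C),\pi(C'))}{4d^2n}.
\]
So~\eqref{eq:gap} applies with $\tau=e^{O(h(n))}$.
Every shape has probability at least $2^{-O(n)}$, and the theorem follows.
\end{proof}

Taking $\beta=1$ and letting $g$ be the indicator function of a set gives the following.

\begin{corollary}\label{cor:expansion}
For every set $S\subseteq\Omega_n$ with $|S|\le|\Omega_n|/2$, at least $n^{-O(\log n)}|S|$ edges of the reconfiguration graph leave $S$.
\end{corollary}

\section{Conclusion}

We showed that sliding cubes that move at random forget any initial shape in quasi-polynomial time, in every fixed dimension.
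The main open question is whether the true mixing time is polynomial for $\beta\le\beta_0$.
It is at least $\Omega(n^2)$, because the reconfiguration graph has diameter $\Omega(n^2)$: the quantity $\min_t\sum_{x\in C}|x_1-t|$ changes by at most one per move, and it differs by $\Omega(n^2)$ between lines along the first two axes.
By \cref{lem:compare}, the geometry of sliding is no longer an obstacle, and it suffices to prove a polynomial bound for relocations.
Our analysis loses a polynomial factor for each of the $O(\log n)$ pieces in \cref{lem:complete}, and avoiding this seems to require more insight into the structure of typical polycubes.
We also do not know whether the walk really becomes slow for large $\beta$.

Finally, the sliding walk needs neither a plan nor any memory, but a cube must still know whether its removal disconnects the robot, and this is not a local property.
Is there a comparable bound for a rule that preserves connectivity by inspecting only a constant-size neighborhood, such as the rule of Cannon et al.~\cite{Cannon}?

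\end{document}
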